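# Exponential tail of the critical level spacing distribution in long-range hopping Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The level statistics of $d$-dimensional disordered Hamiltonians with random hopping amplitudes of size $(b/r)^d$ is studied analytically in the strong coupling regime $b^d\ll1$. Numerical work on this critical model suggested a spacing tail $\exp(-A_ds^\alpha)$ with $\alpha=1+c_db^d$. It is proved here, in every dimension and for every sufficiently small fixed $b$, that (i) an energy interval holding $s$ levels on average is empty with probability between $e^{-(1+\theta)s}$ and $e^{-(1-\theta)s}$, where $\theta=b^{1/(300d)}$, uniformly in the system size, and (ii) the integrated spacing distribution obeys bounds with the same rates. Hence $\alpha=1$ exactly, and the decay rate tends to the Poisson value as $b\to0$.

## 1 Introduction

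At a metal-insulator transition the energy levels follow neither Poisson nor Wigner-Dyson statistics. One of the oldest questions about this critical statistics is how rare large spacings are. Both a simple exponential tail [1] and a faster one, with a nontrivial exponent [2], have been proposed.

Hamiltonians with hopping amplitudes decaying as $r^{-d}$ are a natural place to decide the question, because their critical point is known exactly [3–5]. Cuevas diagonalized such Hamiltonians for $d=1,2$ [6] and $d=3$ [7]. He concluded that the tail is faster than exponential at every nonzero value of the hopping strength.

Analytical work has since concentrated on other quantities. Ossipov, Rushkin and Cuevas computed the level compressibility for $d=2$ perturbatively, and found ordinary critical behavior only at small $b$ [8]. Rigorous results cover localization for faster decay [9], the non-critical phases of a hierarchical analogue [10], and lower bounds on localization lengths for wide one-dimensional bands [11]. We have found no proof in the literature of either form of the tail for the critical model.

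Our aim is to settle the question at strong coupling in all dimensions, including the case $d=3$ of Ref. [7]. The tail turns out to be exponential, with a rate that we determine to leading order. The main task is to show that a gap of $s$ mean spacings can be opened at an entropy cost close to $s$.

The model is defined in Sec. 2. Section 3 shows that its Green function depends on the disorder in a local way. The level spacing distribution is treated in Sec. 4, and Sec. 5 collects the conclusions.

## 2 The model

The $N=L^d$ sites are the integer points of the torus $(\mathbb R/L\mathbb Z)^d$. The Hamiltonian $H$ is real symmetric, with independent centered Gaussian entries. The site energies $V_x=H_{xx}$ have variance $1$, and for $x\ne y$
$$\mathbb E H_{xy}^2=S(x,y)=\frac12\,\frac1{1+(|x-y|/b)^{2d}},\tag{1}$$
where $|x-y|$ is the periodic Euclidean distance. This is the critical model of Ref. [7]. We put $\epsilon=b^d$ and assume throughout that $\epsilon$ is small.

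All other distances are taken in the maximum norm. For a set $X$, we write $|X|$ for its number of sites, $1_X$ for the projection onto them, and $H|_X$ for the restriction of $H$. The operator, Hilbert-Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. Constants $C,c$ depend only on $d$ and on the energy bound $E_0$ of Sec. 4, unless a subscript shows otherwise.

We group the bonds by length, as in the fast multipole method [12]. Dyadic cubes are the half-open cubes of side $2^{-j}L$ obtained by repeatedly halving the torus. A *bundle* of side $\rho$ is a pair of dyadic cubes of side $\rho$ that do not touch, although their parents do. We denote by $P$ both the bundle and the union of its two cubes. Each bond joins the two cubes of exactly one bundle, and its length lies between $\rho$ and $4\rho$. Only bundles containing a bond are considered, so $\rho\ge1/4$ and $|P|\le C\rho^d$.

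A function $v(x,y)$ is called *$\sigma$-regular* on a cube $q$ of side $r$ if, for each relevant $y$, it extends to real $x\in q$ with
$$|\partial_x^\alpha v(x,y)|\le C\sigma^2r^{-|\alpha|},\qquad \alpha\in\{0,1\}^d .$$
The variance $S$ has this property, with $\sigma=\epsilon r^{-d}$, when $y$ is at distance at least $r$ from $q$. The kinks of the periodic distance do no harm, since each coordinate is differentiated at most once.

A symmetric matrix with independent centered Gaussian entries is *admissible* if its diagonal variances lie in $[1/2,1]$ and, on each bundle, its variance is either zero (the bundle is *deleted*) or $S-c_P$ with a constant $c_P\ge0$. It has *range $r$ on a set* if all bundles of side larger than $r$ that meet the set are deleted.

## 3 The Green function

In this section we show that the Green function on a cube is determined, with high probability, by the entries near that cube. The obstacle for $d\ge2$ is that a sharp cut severs a number of short bonds proportional to its area. We therefore cut bundles in a layer whose width shrinks with their side. The short bonds that are cut then lie deep inside a region free of longer bonds, where the Green function decays quickly.

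### Averages over the site energies

The first lemma is a variant of Wegner's estimate [13]. See Ref. [14] for related Hilbert-Schmidt bounds.

**Lemma 1.** (a) Let $H$ have independent centered Gaussian entries, with diagonal variances in $[1/2,1]$. Let $G=(H-Z)^{-1}$, where $Z$ is diagonal, $\operatorname{Im}Z>0$, and $\operatorname{Im}Z\ge t$ on $X$. Then $\mathbb E\operatorname{Im}G_{xx}\le C$. For even $p$ and $|w_y|\le1$,
$$\mathbb E\Big|t\sum_{y\in X}w_yG_{yy}\Big|^p\le C_p\big(t|X|+(t|X|)^p\big).\tag{2}$$
If $v$ is $\sigma$-regular on $q$, the same bound holds for $\sup_{x\in q}|t\sigma^{-2}\sum_{y\in X}v(x,y)G_{yy}|$.

(b) Assume only that each $V_x$ has conditional density at most $\beta$, given the other entries. Let $w\ge0$ be diagonal, $\operatorname{Im}z\ge0$, $\mu>0$ and $t=1/(\mu\operatorname{Tr}w)$. Put
$$Y=w^{1/2}(H-z)^{-1}w^{1/2},\qquad Y_t=w^{1/2}(H-z-itw)^{-1}w^{1/2}.$$
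Outside an event of probability $4\pi\beta/\mu$, both $\|Y\|_2$ and $\|Y-Y_t\|_1$ are at most $\mu\operatorname{Tr}w$.

*Proof.* (a) By the Schur formula, $1/G_{xx}$ equals $V_x$ minus a number in the upper half-plane that is independent of $V_x$. The average of $G_{xx}$ over $V_x$ is therefore bounded.

Let $m=\sum_{y\in X}w_yG_{yy}$, and let $m_x$ be the same sum for the matrix with site $x$ removed. The Ward identity gives
$$|G_{xx}(m-m_x)|=\Big|\sum_{y\in X}w_yG_{xy}^2\Big|\le\frac{\operatorname{Im}G_{xx}}t ,$$
and in particular $|m-m_x|\le1/t$. With $F(m)=\bar m|m|^{p-2}$, averaging first over $V_x$,
$$\mathbb E|m|^p=\sum_{x\in X}w_x\,\mathbb E\big[G_{xx}F(m_x)+G_{xx}(F(m)-F(m_x))\big]\le C_p|X|\,\mathbb E(|m|+2/t)^{p-1}.$$
Hölder's inequality yields (2). The last claim follows from (2), Minkowski's inequality and the bound $\sup_q|g|\le\sum_{\alpha\in\{0,1\}^d}r^{|\alpha|-d}\int_q|\partial^\alpha g|$.

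(b) The Ward identity gives $t\,\mathbb E\|Y_t\|_2^2\le\mathbb E\operatorname{Im}\operatorname{Tr}Y_t\le\pi\beta\operatorname{Tr}w$. Hence $t\|Y_t\|_2\le1/2$ outside an event of the stated probability. The identity $Y_t-Y=itY_tY$ then gives $\|Y\|_2\le1/t$ and $\|Y-Y_t\|_1\le1/(2t)$. ∎

From now on $G=(H-z)^{-1}$ with $\operatorname{Im}z>0$. The next lemma says that a bundle acts on $G$ almost as if the two were independent.

**Lemma 2.** Let $H$ be admissible, let $W$ be its part on a bundle $P$ of side $\rho$, and put $\sigma=\epsilon\rho^{-d}$. Let $f$ be a fixed matrix and $a$ a matrix depending only on $H-W$. Then
$$\mathbb P\big(\|aWGf\|_2>\mu\sigma\|a1_P\|_2\|1_PGf\|_2\big)\le C\mu^{-1/2}.$$

*Proof.* We may take $a=a1_P$. Write $W=\sum_j\sigma_jg_j\Delta_j$, where $j=\{x,y\}$ runs over the bonds of $P$, the $g_j$ are standard Gaussians, $\sigma_j\le\sigma$, and $\Delta_j=e_xe_y^T+e_ye_x^T$. We use repeatedly that
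$$\sum_j\|M\Delta_jM'\|_2^2\le2\|M\|_2^2\|M'\|_2^2 .$$

Put $Y=1_PG1_P$ and $u=1_PGf$. Given $H-W$, the matrix $u$ vanishes either for all $W$ or for none, so assume $u\neq0$. The derivatives in $g_j$ are $\partial_ju=-\sigma_jY\Delta_ju$ and $\partial_jY=-\sigma_jY\Delta_jY$. The normalized matrix $\hat u=u/[\|u\|_2(1+\sigma\|Y\|_2)]$ therefore satisfies
$$\partial_j\hat u=-\sigma_jY\Delta_j\hat u+\beta_j\hat u,\qquad\sum_j\beta_j^2\le8\sigma^2\|Y\|_2^2,\qquad\sum_j\|\partial_j\hat u\|_2^2\le C,$$
with real numbers $\beta_j$.

Set $F_j=\sigma_ja\Delta_j\hat u$ and $\delta=\sum_j(g_jF_j-\partial_jF_j)$. The Gaussian divergence inequality [15], applied conditionally on $H-W$, reads
$$\mathbb E\|\delta\|_2^2\le\mathbb E\sum_j\|F_j\|_2^2+\mathbb E\sum_{i,j}\|\partial_iF_j\|_2^2\le C\sigma^2\|a\|_2^2 .$$
Moreover,
$$aW\hat u=\delta+\sum_j\beta_jF_j-a\,\mathcal S[Y]\hat u,\qquad\mathcal S[Y]=\sum_j\sigma_j^2\Delta_jY\Delta_j .$$
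The middle term has norm at most $C\sigma\|a\|_2$. If $v$ is the variance of $W$, then $\mathcal S[Y]$ has diagonal entries $m(x)=\sum_yv(x,y)Y_{yy}$ and off-diagonal entries $v(x,y)Y_{yx}$. Thus
$$\frac{\|aWu\|_2}{\sigma\|a\|_2\|u\|_2}\le(1+\sigma\|Y\|_2)\Big(C+\frac{\|\delta\|_2}{\sigma\|a\|_2}\Big)+\frac{\max_x|m(x)|}\sigma .$$

Let $\mu'\ge1$ and recall that $\sigma|P|\le C$. Lemma 1(b), with $w=1_P$ and $t=1/(\mu'|P|)$, bounds $\sigma\|Y\|_2$ by $C\mu'$. It also allows us to replace $Y$ by $Y_t$ in $m(x)/\sigma$, with error $C\mu'$. Lemma 1(a) with $p=2$ bounds the resulting maximum by $C\mu'$. These bounds, and $\|\delta\|_2\le\mu'\sigma\|a\|_2$, each fail with probability at most $C/\mu'$. Take $\mu'=c\sqrt\mu$. ∎

### Walls

Let $\ell\le L/16$ be a dyadic length and $\Omega$ a cube of side at most $12\ell$. Let $h(x)$ be the distance from $x$ to $\Omega$, and let $\Omega^*$ be the cube obtained by moving every face of $\Omega$ outward by $\ell$. When $\Omega$ is a dyadic cube we take $\ell$ to be its side, unless stated otherwise.

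Suppose that $H$ is admissible and has range $\ell/D$ on $\Omega^*$, with $D\ge10^4$. The *wall* consists of the undeleted bundles of side $\rho\le\ell/D$ that contain a point with $|h-\ell/2|\le\sqrt{\rho\ell}$. Those of side $\rho$ lie in
$$\Gamma_\rho=\{|h-\ell/2|\le1.04\sqrt{\rho\ell}\}\subset\Gamma=\{|h-\ell/2|\le\ell/50\}.$$
Deleting the wall gives an admissible matrix $H^\Omega$ in which $\{h<\ell/2\}$ is decoupled from its complement. Let $G^\Omega$ be its Green function. With $\tau=\ell/\rho$, define
$$\Xi_\Omega=\sum_{P\in\text{wall}}\tau^{2d+2}\,\epsilon\rho^{-d}\,\|1_\Omega G^\Omega1_P\|_2 .$$
This variable depends only on the entries in $\Omega^*$.

The wall has at most $C\tau^d$ bundles of side $\rho$. Apply Lemma 2 to each term of $G-G^\Omega=-\sum_PG^\Omega W_PG$, with $a=1_\Omega G^\Omega$ and with $\mu\tau^{2d+2}$ in place of $\mu$. The failure probabilities are summable, so for every fixed $f$
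$$\mathbb P\big(\|1_\Omega(G-G^\Omega)f\|_2>\mu\,\Xi_\Omega\|1_\Gamma Gf\|_2\big)\le C\mu^{-1/2}.\tag{3}$$
If $1_{\Omega^*}f=0$, the term with $G^\Omega$ vanishes.

We now show that $\Xi$ is small. The induction follows the pattern of multiscale analysis [16].

**Proposition 3.** For each $B\ge40d$ there are $D_0$ and $\epsilon_0$ with the following property. Let $\epsilon\le\epsilon_0$ and $D\ge D_0$, let $Q$ be a dyadic cube of side $\ell\le L/16$, and let $H$ be admissible with range $\ell/D$ on $Q^*$. Then, uniformly in $z$,
$$\mathbb P(\Xi_Q>D^{-30B})\le D^{-B}.$$

*Proof.* We use induction on $\ell$, for all $H$ and $D$ at once. For $\ell<D_0/4$ the wall is empty. The constants $C_B$ below do not depend on $D_0$, which is chosen large at the end.

*Step 1.* Consider any $\Omega$ as above, with length parameter $\ell$ not exceeding the current one, and with $D\ge D_0$. We claim that, outside an event of probability $CD^{-2B}$,
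$$\Xi_\Omega\le D^{-60B}+\epsilon D^B\ell^{-d}\|1_\Omega G^\Omega1_\Gamma\|_2\le D^{-60B}+\epsilon D^{3B}.\tag{4}$$
Put $u=G^\Omega1_\Omega$. Since $G^\Omega$ is symmetric,
$$\Xi_\Omega\le C\epsilon\ell^{-d}\sum_\rho\tau^{4d+2}\|1_{\Gamma_\rho}u\|_2 .$$
By Lemma 1(b) we may assume $\|1_{\Omega^*}u\|_2\le D^{2B}\ell^d$. This gives the second inequality of (4). The terms with $\tau<D^5$ are bounded by the middle term of (4).

For $\tau\ge D^5$, cover $\Gamma_\rho$ by $C\tau^{d/2}$ dyadic cubes $q$ of side between $\sqrt{\rho\ell}/20$ and $\sqrt{\rho\ell}/10$. Each $q^*$ lies in $\{|h-\ell/2|\le\sqrt{2\rho\ell}\}$. There all bundles of side at least $2\rho$ have been deleted, so $H^\Omega$ has range $\rho$ on $q^*$. The induction hypothesis thus applies to $H^\Omega$ and $q$, with a parameter $D'\ge\sqrt\tau/20\ge D_0$.

Together with (3) for $\mu=D'^{2B}$, it gives
$$\|1_qu\|_2\le D'^{-28B}\|1_{\Omega^*}u\|_2$$
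except with probability $CD'^{-B}$. Summed over $q$ and $\tau$, the failure probability is at most $C_BD^{5(d-B)/2}\le D^{-2B}$. The contribution to $\Xi_\Omega$ is at most
$$C_BD^{2B}\sum_{\tau\ge D^5}\tau^{5d+2-14B}\le D^{-60B}.$$
This proves (4).

*Step 2.* If $D\le64D_0$, the proposition follows from (4) once $\epsilon_0$ is small. Otherwise put $u=G^Q1_\Gamma$, with $h$ and $\Gamma$ referring to $Q$. Let $\Omega_j$, $j=0,\dots,3$, be $Q$ with its faces moved outward by $j\ell/8$.

For $j\le2$, build in $H^Q$ a wall around $\Omega_j$ with length parameter $\ell/8$, and call its layer $\Gamma^j$. Then $\Omega_j^*=\Omega_{j+1}$ is disjoint from $\Gamma$. Equation (3) with $\mu=D^{4B}$ and Eq. (4) give
$$\|1_{\Omega_j}u\|_2\le D^{7B}\|1_{\Gamma^j}u\|_2$$
except with probability $C_BD^{-2B}$.

Cover $\Gamma^j$ by a bounded number of dyadic cubes $q$ of side $\ell/64$. Call $j$ *good* if $\Xi_q\le(D/64)^{-30B}$ for all of them, where $\Xi_q$ is computed for $H^Q$. The sets $q^*$ lie in $\Omega_{j+1}$ and are disjoint for different $j$. The three events are therefore independent, and by induction each fails with probability at most $C_BD^{-B}$. At least two values of $j$ are good, except with probability $C_BD^{-2B}$.

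For good $j$, Eq. (3) on the cubes $q$, again with $\mu=D^{4B}$, gives
$$\|1_{\Omega_j}u\|_2\le C_BD^{-19B}\|1_{\Omega_{j+1}}u\|_2 .$$
For the remaining $j$ we use $\Omega_j\subset\Omega_{j+1}$. With Lemma 1(b) for $\|1_{\Omega_3}u\|_2$, we get $\|1_Qu\|_2\le C_BD^{-36B}\ell^d$. By (4), $\Xi_Q\le D^{-60B}+C_BD^{-35B}$ outside an event of probability $C_BD^{-2B}$. For large $D_0$ this closes the induction. ∎

### Long bonds

Bonds that are weak compared with $\operatorname{Im}z$ can be removed with a small error in operator norm.

**Lemma 4.** Let $\Lambda$ be a union of $n$ dyadic cubes of side $r$. Let $M$ and $W$ be independent symmetric matrices on $\Lambda$ with independent centered Gaussian entries. Assume that $M$ and $M+W$ have diagonal variances in $[1/2,1]$, and that the variance of $W$ is $\sigma$-regular on each cube. Put $\omega=\operatorname{Im}z$, $\nu=1+\omega|\Lambda|$ and $\chi=\sigma\sqrt\nu/\omega$. For even $p$,
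$$\omega\big(\mathbb E\|(M+W-z)^{-1}-(M-z)^{-1}\|^p\big)^{1/p}\le C_p(\chi+n^{1/p}\chi^2).$$

*Proof.* Let $G_t=(M+\sqrt tW-z)^{-1}$. Then $\|G_t\|\le1/\omega$. By the Ward identity and (2), $\|G_t\|_2$ has $L^p$ norm at most $C_p\sqrt\nu/\omega$.

Let $\mathbb E_W$ be the average over $W$, and $W'$ an independent copy of $W$. Pisier's inequality [17] states that
$$\mathbb E\|G_1-\mathbb E_WG_1\|^p\le(\pi/2)^p\,\mathbb E\|G_1W'G_1\|^p .$$
For fixed $G$, the contraction principle, Chevet's inequality and Gaussian concentration [18] bound the $L^p$ norm of $\|GW'G\|$ by $C_p\sigma\|G\|\|G\|_2$. This gives the first term.

Gaussian integration by parts gives $\frac d{dt}\mathbb E_WG_t=\mathbb E_WG_t\mathcal S[G_t]G_t$, with $\mathcal S$ as in Lemma 2 (now including $y=x$ in $m(x)$). We have $\|\mathcal S[G_t]\|\le\max_x|m(x)|+C\sigma^2\|G_t\|_2$. By Lemma 1(a) on each cube, this has $L^p$ norm at most $C_pn^{1/p}\sigma^2\nu/\omega$. Integration over $t$ gives the second term. ∎

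## 4 The level spacing distribution

We first recall the competing predictions. Shklovskii et al. [1] argued for $P_c(s)\sim e^{-\kappa s}$. This form is supported by numerics for the Anderson model [19] and by a comparison with deformed random matrix ensembles [20]. Aronov, Kravtsov and Lerner [2] obtained $P_c(s)\sim\exp(-A_ds^\alpha)$ with $1<\alpha<2$ from a plasma model. For the Hamiltonian (1), Refs. [6,7] fitted the integrated distribution at $2.5\lesssim s\lesssim5$ and found $\alpha=1+c_db^d$ at strong coupling, with $c_3=0.96\pm0.07$.

Let $\mathcal N(J)$ be the number of eigenvalues of $H$ in $J$. Our result is the following.

**Theorem.** Let $d\ge1$, $E_0>0$ and $\theta=b^{1/(300d)}$. There is $b_0(d,E_0)>0$ such that, for $0<b\le b_0$, every $L$, and every interval $J\subset[-E_0,E_0]$ with length at most $b^d$ and $s=\mathbb E\mathcal N(J)\ge1$,
$$e^{-(1+\theta)s}\le\mathbb P(\mathcal N(J)=0)\le e^{-(1-\theta)s}.\tag{5}$$

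To pass to spacings, unfold the ordered levels $\lambda_j$ by $u_j=\mathbb E\mathcal N((-\infty,E])|_{E=\lambda_j}$, with $u_{N+1}=\infty$. For a fixed closed interval $J_0\subset(-E_0,E_0)$ of positive length, the integrated spacing distribution is
$$I_L(s)=\frac{\mathbb E\,\#\{j:\lambda_j\in J_0,\ u_{j+1}-u_j>s\}}{\mathbb E\mathcal N(J_0)} .$$

**Corollary.** For $0<b\le b_0$ and $s\ge2$,
$$\frac{e^{-(1+\theta)s}}{2s}\le\liminf_{L\to\infty}I_L(s)\le\limsup_{L\to\infty}I_L(s)\le e^{-(1-\theta)(s-1)}.\tag{6}$$
In particular, a tail $\exp(-A_ds^\alpha)$ with $\alpha\ne1$ is impossible.

### Density of states and the upper bound

This part combines spectral averaging with interlacing, as in Ref. [21], and a size-bias argument of the type used in Ref. [22].

Let $\phi$ be the standard normal density. Let $H^{(x)}$ be $H$ with site $x$ removed, $\mathbf h$ the removed column, and $\Sigma_x(E)=\mathbf h^T(H^{(x)}-E)^{-1}\mathbf h$. By the Schur formula, the average over $V_x$ of the $(x,x)$ entry of the spectral projection $\Pi_J$ is
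$$\mathbb E_x(\Pi_J)_{xx}=\int_J\phi(E+\Sigma_x(E))\,dE .\tag{7}$$

Write $\mathcal N=\mathcal N(J)$. For $0<\zeta\le1$, let $\mathbb E_\zeta$ be the average with normalized weight $\zeta^{\mathcal N}$. We claim that
$$\mathbb E_\zeta\big|\phi(E+\Sigma_x(E))-\phi(E)\big|\le C\epsilon^{3/8}\zeta^{-3}.\tag{8}$$

By interlacing, removing $x$ or changing one site energy changes $\mathcal N$ by at most one. At the price of a factor $\zeta^{-2}$, we may therefore count the levels of $H^{(x)}$ in the weight. Then $\mathbf h$ is Gaussian and independent of $H^{(x)}$, and each $V_y$ has conditional density at most $1/\zeta$.

Form $Y$ as in Lemma 1(b) from $H^{(x)}$, $z=E$ and $w_y=S(x,y)$. Since $\operatorname{Tr}w\le C\epsilon^2$, we have $\|Y\|_2\le\epsilon^{3/2}$ except with probability $C\epsilon^{1/2}/\zeta$. The diagonal entries of $(H^{(x)}-E)^{-1}$ have moments of order $3/4$ bounded by $C/\zeta$, and $\sum_yw_y^{3/4}\le C\epsilon^{3/2}$. Hence $|\operatorname{Tr}Y|\le\epsilon^{3/2}$ except with probability $C\epsilon^{3/8}/\zeta$. The average of $|\Sigma_x|$ over $\mathbf h$ is at most $|\operatorname{Tr}Y|+\sqrt2\|Y\|_2$. As $\phi$ is bounded and Lipschitz, (8) follows.

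For $\zeta=1$ and any interval $J\subset[-E_0-1,E_0+1]$ we obtain
$$\mathbb E\mathcal N(J)=(1+O(\epsilon^{3/8}))\,N\int_J\phi(E)\,dE .\tag{9}$$

As $V_x$ varies, any two values of $\mathcal N$ differ by at most one. Therefore $\mathbb E_x[(\Pi_J)_{xx}\zeta^{\mathcal N-1}]\ge\mathbb E_x(\Pi_J)_{xx}\,\mathbb E_x\zeta^{\mathcal N}$. Summing over $x$ and using (7)–(9),
$$\frac d{d\zeta}\log\mathbb E\zeta^{\mathcal N}\ge s\,(1-C\epsilon^{3/8}\zeta^{-3}).$$
Integrate from $\zeta=\epsilon^{1/8}$ to $1$, and use $\mathbb P(\mathcal N=0)\le\mathbb E\zeta^{\mathcal N}$. This gives $\log\mathbb P(\mathcal N=0)\le-(1-C\epsilon^{1/8})s$, which implies the upper bound in (5).

### A local expansion

For the lower bound we split the low-energy part of $H$ into clusters. Most of them will be moved out of $J$ by small changes of the site energies. The rest will be repaired by shifting Gaussian variables set aside for this purpose.

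Let $J$ have center $E$ and length $2\eta$. Then $\eta\le\epsilon$, and $N\eta\ge1$ by (7). Let $D$ be a power of two within a factor two of $\epsilon^{-1/(100d^2)}$, and put
$$\omega=D\eta,\qquad z=E+i\omega,\qquad B=400d^2 .$$
Choose $\ell_0=16^{-k_0}L$, with $k_0$ an integer, so that
$$\epsilon D^{d+4}\le\ell_0^d\,\omega<16^d\epsilon D^{d+4}.$$
Define $\ell_k=16^k\ell_0$, $D_k=2^kD$ and $r_k=\ell_k/D_k$. Then $k_0\ge1$, $r_0\ge1$ and $\ell_0^d\omega\le1$. The cubes of *level* $k$ are the dyadic cubes of side $\ell_k$. For $k\ge k_0$ the only such cube is the torus, and then $Q^*=Q$.

Write $H$ as a sum of independent Gaussian matrices,
$$H=H_0+W_1+W_2+\cdots .$$
Here $W_k$ has independent entries of variance $\sigma_k^2=c\epsilon^2\ell_k^{-2d}$ on the diagonal and on all bundles of side at most $4\ell_k$, and is zero elsewhere. For small $c$ these variances sum to less than $S$ off the diagonal and to less than $1/2$ on it. The matrix $H_0$ carries the remaining variance. Each $H_k=H_0+W_1+\dots+W_k$ is admissible.

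Put $K_{-1}=0$ and, for a cube $Q$ of level $k$,
$$K_k=\sum_{Q'\text{ of level }k}\omega\,1_{Q'}(H_k|_{Q'^*}-z)^{-1},\qquad T_Q=1_Q(K_k-K_{k-1}).$$
Then $\omega G=\sum_QT_Q$, summed over all levels. The term $T_Q$ is supported in $Q\times Q^*$ and depends only on the entries of $H_0,W_1,\dots,W_k$ in $Q^*$. By the Ward identity and Lemma 1(a), for $p=1$ and all even $p$,
$$\mathbb E\|T_Q\|_2^{2p}\le C_p\,\ell_0^d\omega\quad(k=0),\qquad\mathbb E\|T_Q\|_2^{2p}\le C_p16^{kdp}\quad(k\ge1).\tag{10}$$

Call $Q$ *active* if $\|T_Q\|>\delta_k=D^{-3}2^{-k/2}$. The inactive terms of level $k$ occupy disjoint rows, and each column meets at most $3^d$ of them. The sum of all inactive terms therefore has norm at most $CD^{-3}$.

**Lemma 5.** A cube of level $k$ is active with probability at most $p_k$, where $p_0=C\epsilon D^{d+10}$ and $p_k=\epsilon^22^{-Bk}$ for $k\ge1$.

*Proof.* For $k=0$ use (10) and Markov's inequality.

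For $1\le k\le k_0$ it suffices to bound $1_qT_Q$ for each of the $16^d$ cubes $q\subset Q$ of level $k-1$. Up to the factor $\omega$, this is the difference between the rows in $q$ of the Green functions of $H_k|_{Q^*}$ and $H_{k-1}|_{q^*}$. Let $H'$ be $H_{k-1}$ with all bundles of side at least $r=r_{k-1}$ deleted. We compare the two matrices with $H'|_\Lambda$, where $\Lambda=Q^*$ and $\Lambda=q^*$ respectively.

The variance of each difference is constant on pairs of equal or touching cubes of side $r$. On any other such pair it equals $S$ minus a constant. Lemma 4 thus applies with
$$\sigma=\epsilon r^{-d},\qquad\nu\le C16^{kd},\qquad n\le CD_k^d,\qquad\chi\le CD^{-4}2^{-k}.$$
Take $p=2B$. By Markov's inequality, the error exceeds a small fixed multiple of $\delta_k$ with probability at most $CD_k^{-B}$.

Both matrices $H'|_\Lambda$ are blocks of admissible matrices of range $r$. After the wall around $q$ is deleted, their Green functions have the same rows in $q$. Apply Proposition 3 and Eq. (3), with $f=1_\Lambda$ and $\mu=D_{k-1}^{2B}$. By Lemma 1(a), the factor $\omega\|1_{q^*}(H'|_\Lambda-z)^{-1}\|_2$ is at most $D_{k-1}^B$, except with probability $CD_k^{-B}$. The wall therefore causes an error of at most $D_{k-1}^{-27B}$, outside an event of probability $CD_k^{-B}$. Finally, $CD_k^{-B}\le p_k$.

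For $k>k_0$ we only add $W_k$, which has constant variance. Lemma 4 applies directly, with $n=1$ and the same bound on $\chi$. ∎

### Clusters

Link two active cubes if their sets $Q^*$ touch or overlap. A *cluster at stage $k$* is a connected class of active cubes of levels at most $k$. Its *support* is the union of its sets $Q^*$, and its diameter is that of its support. By Lemma 5 there are almost surely finitely many active cubes, so the clusters eventually stop changing. We then call them *final*.

Large clusters are rare, by a standard multiscale percolation argument (compare Ref. [23]). For $Q$ of level $1\le k<k_0$, let $\mathcal F(Q)$ be the event that the closures of the sets $Q'^*$, over active $Q'$ of levels below $k$, connect $Q$ to the complement of $Q^*$. It depends only on entries within distance $2\ell_k$ of $Q$. Let $\pi_k$ be its largest probability.

For $k=1$ the event requires two nearby active cubes of level $0$ with disjoint sets $Q'^*$, so $\pi_1\le Cp_0^2$. At level $k+1$ it requires either a nearby active cube of level $k$, or two nearby events $\mathcal F$ of level $k$ at mutual distance at least $10\ell_k$. The latter are independent. Thus $\pi_{k+1}\le C(\pi_k^2+p_k)$, and induction gives
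$$\pi_k\le\epsilon^{3/2}2^{-Bk}.\tag{11}$$

We now assign a Hamiltonian to each cluster $\mathcal C$. For real symmetric $M$, the Cayley transform $U(M)=1+2i\omega(M-z)^{-1}$ is symmetric and unitary. On the support of $\mathcal C$ put
$$T_{\mathcal C}=\sum_{Q\in\mathcal C}T_Q,\qquad Z_{\mathcal C}=1+i(T_{\mathcal C}+T_{\mathcal C}^T).$$
The Takagi factorization of $Z_{\mathcal C}$ provides a symmetric unitary polar factor $U_{\mathcal C}$, which we fix as a measurable function of $Z_{\mathcal C}$. A polar factor is a nearest unitary matrix in both the operator and the Hilbert-Schmidt norm [24].

A symmetric unitary matrix has a real orthonormal eigenbasis. So $U_{\mathcal C}=U(\hat H_{\mathcal C})$ for a real symmetric $\hat H_{\mathcal C}$, possibly with infinite eigenvalues. An eigenvalue within $\omega$ of $E$ corresponds to an eigenvalue of $U_{\mathcal C}$ at distance at least $\sqrt2$ from $1$. The number $n_{\mathcal C}$ of such eigenvalues therefore obeys
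$$n_{\mathcal C}\le\tfrac12\|U_{\mathcal C}-1\|_2^2\le2\|Z_{\mathcal C}-1\|_2^2\le8\|T_{\mathcal C}\|_2^2 .\tag{12}$$

Let $\hat H$ be the direct sum of the $\hat H_{\mathcal C}$ over the final clusters, with value $+\infty$ outside their supports. Replace the infinite eigenvalues by a sufficiently large finite number. The direct sum of the $Z_{\mathcal C}$ and the identity lies within $CD^{-3}$ of the unitary matrix $U(H)$. Hence so does its polar factor, and
$$\omega\,\|(H-z)^{-1}-(\hat H-z)^{-1}\|\le CD^{-3}.\tag{13}$$

Divide the torus into dyadic *cells* $R$ of side $\ell_*$, with $2^{-d}<\ell_*^d\omega\le1$. A cell is *crowded* if $\sum\|T_Q\|_2^2>D^{1/2}$, the sum running over its cubes of level $0$. These terms split into $4^d$ classes of independent variables. By (10) and Rosenthal's inequality, every moment of the sum is bounded. So a cell is crowded with probability at most $C_pD^{-p/2}\le\epsilon^3$, for suitably large $p$.

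A cluster is *simple* if it consists of cubes of level $0$ only and its support lies in one uncrowded cell.

### Opening the gap

**Clusters that are not simple.** Let $\Phi_{\mathcal C}$ be the function of $\hat H_{\mathcal C}$ that raises each eigenvalue in $(E-\omega,E+\omega)$ to $E+\omega$. By (12),
$$\|\Phi_{\mathcal C}\|\le2\omega,\qquad\|\Phi_{\mathcal C}\|_2^2\le32\omega^2\|T_{\mathcal C}\|_2^2 .$$
Let $\Phi_k$ be the sum of the $\Phi_{\mathcal C}$ over the non-simple clusters at stage $k$ of diameter at most $4\ell_{k+1}$, and let $\Phi_{-1}=0$. Eventually $\Phi_k$ equals the sum $\Phi$ over all final non-simple clusters.

The increment $\Phi_k-\Phi_{k-1}$ depends only on $H_0,W_1,\dots,W_k$. It is supported on entries where $W_{k+1}$ has variance $\sigma_{k+1}^2$. We will add it to $W_{k+1}$, so we need to estimate
$$\mathcal K_1=\sum_{k\ge0}\frac{\mathbb E\|\Phi_k-\Phi_{k-1}\|_2^2}{2\sigma_{k+1}^2}.$$
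Note that $\omega^2/\sigma_{k+1}^2\le CD^{2d+8}2^{8kd}$, and that each level has at most $N\ell_0^{-d}\le N\eta/\epsilon$ cubes.

A cube that contributes to $\Phi_0$ lies either within $4\ell_1$ of a face of a cell or in a crowded cell. Its term $T_Q$ occupies its own rows. By (10) and the Cauchy-Schwarz inequality,
$$\mathbb E\|\Phi_0\|_2^2\le C\omega^2\big(N\omega\,\ell_0/\ell_*+N\eta\,\epsilon^{1/2}\big),\qquad\ell_0/\ell_*\le C\epsilon^{1/d}D^5 .$$

For $k\ge1$, a cluster contributes to the increment only if it contains or is linked to an active cube of level $k$, or if its diameter lies in $(4\ell_k,4\ell_{k+1}]$. In all cases it lies within $C\ell_k$ of a cube $Q$ of level $k$ that is active or satisfies $\mathcal F(Q)$. At most $C16^{kd}$ cubes of levels up to $k$ lie that close to $Q$. By (10), the sum of their norms $\|T_{Q'}\|_2$ has $L^p$ norm at most $C_p2^{6kd}$. Hölder's inequality, Lemma 5 and (11) give
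$$\mathbb E\|\Phi_k-\Phi_{k-1}\|_2^2\le C\omega^2\,\frac{N\eta}\epsilon\,2^{12kd}\big(\epsilon^{3/2}2^{-Bk}\big)^{8/9}.$$
Summing over $k$ and recalling the choice of $D$,
$$\mathcal K_1\le CD^{2d+14}\epsilon^{1/(3d)}N\eta\le N\eta/D .\tag{14}$$

**Simple clusters.** Introduce an auxiliary potential $\xi$, equal to $\xi_R$ on the cell $R$. The $\xi_R$ are independent and uniform on $[-\omega/2,\omega/2]$. Call a value of $\xi_R$ *forbidden* if it places an eigenvalue of $\hat H_{\mathcal C}+\xi_R$ within $\eta(1+1/D)$ of $E$, for some final simple cluster $\mathcal C$ in $R$.

Let $n_R$ be the number of eigenvalues of these clusters within $\omega/2+2\eta$ of $E$. By (12), $n_R\le8D^{1/2}$. The forbidden values therefore have probability
$$f_R\le2(1+1/D)\,n_R/D\le CD^{-1/2}.$$

Apply Weyl's inequality to the singular values in (13). It shows that $\sum_Rn_R$ is at most the number of eigenvalues of $H$ within $\omega/2+3\eta$ of $E$. With (9) we find
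$$\mathcal K_2=-\,\mathbb E\sum_R\log(1-f_R)\le(1+CD^{-1/2})\,s .\tag{15}$$

**The gap.** Suppose that no $\xi_R$ is forbidden, and put $\Psi=\Phi+\xi$, so that $\|\Psi\|\le3\omega$. Then $\hat H+\Psi$ has no eigenvalue within $\eta(1+1/D)$ of $E$. On simple clusters this holds by definition. On the others, $\hat H+\Phi$ has no spectrum closer than $\omega$ to $E$, while $\|\xi\|\le\omega/2$.

It follows that $H+\Psi$ has no eigenvalue in $J$. Indeed, suppose $(H+\Psi-\lambda)\psi=0$ with $\lambda\in J$ and $\|\psi\|=1$. Put $\psi'=-(\hat H-z)^{-1}(\Psi+z-\lambda)\psi$. By (13), $\|\psi'-\psi\|\le CD^{-3}$, and
$$\|(\hat H+\Psi-\lambda)\psi'\|=\|(\Psi+z-\lambda)(\psi'-\psi)\|\le C\eta D^{-2}.$$
This would give $\hat H+\Psi$ an eigenvalue within $C\eta D^{-2}$ of $J$, a contradiction.

**The cost.** We use the entropy bound for adapted Gaussian shifts, as in Ref. [25]. Let $\mathbb P$ be the law of $(H_0,W_1,W_2,\dots,\xi)$, with $\xi$ independent of the rest. Let $\mathbb Q$ be the law of
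$$(H_0,\ W_1+\Phi_0,\ W_2+\Phi_1-\Phi_0,\ \dots,\ \xi'),$$
where, given the original matrices, the $\xi'_R$ are independent and uniform on the values that are not forbidden.

The original matrices can be recovered one at a time from the shifted ones. Each shifted matrix is thus, given the preceding ones, a Gaussian with a shifted mean. By the chain rule, the relative entropy of $\mathbb Q$ with respect to $\mathbb P$ is at most $\mathcal K_1+\mathcal K_2$.

Under $\mathbb Q$ the components sum to $H+\Phi+\xi'$, which almost surely has no level in $J$. Jensen's inequality gives
$$\mathbb P(H+\xi\text{ has no level in }J)\ge e^{-\mathcal K_1-\mathcal K_2}.$$

It remains to remove $\xi$. For fixed $\xi$, the law of $H+\xi$ has density $\exp(\sum_x\xi_xV_x-\frac12\sum_x\xi_x^2)$ with respect to that of $H$. By Hölder's inequality, the left side above is at most
$$\mathbb P(\mathcal N(J)=0)^{1-1/D}\exp(DN\omega^2).$$
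Here $DN\omega^2\le\epsilon D^3N\eta\le N\eta/D$, and $N\eta\le Cs$ by (9). Equations (14) and (15) now give
$$-\log\mathbb P(\mathcal N(J)=0)\le(1+CD^{-1/2})\,s .$$
Since $D^{-1/2}\le Cb^{1/(200d)}$, this proves the lower bound in (5), and the theorem. ∎

### From gaps to spacings

Let $F_L(s)$ be the probability that the unfolded interval $(u,u+s]$ is empty, averaged over $u$ in the unfolded image of $J_0$. By (9), for fixed $s\ge1$ and large $L$, the bounds (5) apply to $F_L(s)$.

In a spacing of length $g$, the points whose distance to the next level lies in $(s,s']$ have total length $\int_s^{s'}1_{\{g>t\}}dt$. Summing over spacings, with an error from the two ends of $J_0$, gives
$$\int_s^{s'}I_L(t)\,dt=F_L(s)-F_L(s')+O\big((s'-s)/\mathbb E\mathcal N(J_0)\big).$$
Since $I_L$ is nonincreasing,
$$\frac{F_L(s)-F_L(2s)}s-o(1)\le I_L(s)\le F_L(s-1)+o(1).$$
We may assume $\theta\le1/10$. Then $e^{-2(1-\theta)s}\le\frac12e^{-(1+\theta)s}$ for $s\ge2$, and (6) follows. ∎

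## 5 Summary

We have determined the large-$s$ behavior of the integrated level spacing distribution of the critical long-range hopping model at strong coupling. In every dimension, and in any fixed energy window, the tail is exponential for all sufficiently small $b>0$. Its rate differs from the Poisson value $1$ by at most $b^{1/(300d)}$. The law $\alpha=1+c_db^d$ proposed in Refs. [6,7] therefore does not hold asymptotically, and the exponential form of Ref. [1] is not confined to the limit $b\to0$.

The threshold $b_0$ is not explicit, and the power of $b$ in the error is surely not optimal. The argument does not give the first correction to the rate, nor the existence of the limit of $I_L$. It makes no claim about the weak coupling regime or the correlation dimension.
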